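\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ground}{\mathcal{E}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}

\title{Greedy Winners Span:\\ A Short Proof that Matroid Auctions are Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucier and Syrgkanis proved that the greedy pay-your-bid mechanism on a matroid has price of anarchy at most $3$ for fractionally subadditive bidders. Their proof rests on the generalized Rota exchange theorem. We give a short counting proof that uses only elementary properties of span and yields the bound $2$. With a randomized deviation, the same argument yields $e/(e-1)$, which is tight.
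\end{abstract}

\section{Introduction}

A seller offers a set of resources to strategic buyers, and only certain combinations can be sold together. An obvious procedure is to collect a bid on each resource, go through the bids from highest to lowest, accept each one that is still feasible, and charge the accepted bids. Buyers will shade their bids, so the outcome need not be efficient. The price of anarchy, the worst ratio of optimal welfare to equilibrium welfare, measures the loss.

Lucier and Syrgkanis \cite{LS15} showed that this ratio is at most $3$ whenever the feasible sets form a matroid. Their theorem allows each buyer to bid on many elements and to have any fractionally subadditive valuation over them. They prove it by establishing \emph{smoothness} \cite{ST13}, so the guarantee also covers learning outcomes and incomplete information. The proof depends on an exchange theorem for matroids that lies much deeper than the mechanism itself. \emph{Can smoothness be read directly from the way the greedy algorithm rejects a bid?} We show that it can.

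\paragraph{Challenges and Techniques}
In a smoothness proof, we fix a bid profile and let the players deviate from it one at a time, say to half of their values. The revenue at the fixed profile, plus the utilities from these deviations, must cover a constant fraction of the optimal welfare. For a single item this is easy. If the player with the highest value $v$ bids $v/2$, then either she wins and gains $v/2$, or a standing bid beats her and the revenue was already at least $v/2$.

In a matroid, a player with several elements can help to defeat her own bids. Take a triangle with edges $t_1,t_2,t_3$, of which any two may be sold, and standing bids $3,0,0$. Raising the bid on $t_2$ alone to any positive amount wins that edge, and the same holds for $t_3$. But a player who owns both and raises both bids to $2$ wins only one of them. So the elements cannot be analyzed separately through their critical bids. Lucier and Syrgkanis instead exchange each player's whole optimal bundle for a set of current winners. They need these sets to be disjoint across players, which is what the exchange theorem provides.

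Our proof does not assign winners to players at all. Fix a level $\theta$. Collect the elements that win with a bid of at least $\theta$, either at the fixed profile or when their own player deviates. Since greedy rejects an element only when earlier winners span it, this collection spans every element whose deviating bid is at least $\theta$. (In the triangle, $t_1$ and the edge that the player wins span the edge that she loses.) A set is at least as large as any independent set that it spans, and integrating this count over $\theta$ finishes the proof.

\paragraph{Our Results}
We obtain the main theorem of \cite{LS15}, in the same generality and with a better constant.

\bigskip
\noindent\textbf{Main Theorem.} \emph{For every matroid, every tie-breaking rule and all fractionally subadditive valuations, the greedy pay-your-bid mechanism is $(\frac12,1)$-smooth. In particular, its price of anarchy is at most $2$.}
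\bigskip

The original proof combines the exchange theorem of Lee, Sviridenko and Vondr\'ak \cite{LSV10}, the optimality of the greedy algorithm, a reduction to additive valuations, and an optimized shading factor. The proof here uses no exchange theorem, does not invoke the optimality of greedy, and has no parameter to tune. It needs two facts about matroids: spanning is transitive, and $k$ elements cannot span an independent set of size $k+1$.

Section~\ref{sec:tight}, which the Main Theorem does not need, repeats the argument with a randomized deviation and obtains the tight bound $e/(e-1)\approx1.58$. We know of no earlier bound below $3$ for general matroids and fractionally subadditive bidders. We do not revisit the results of \cite{LS15} on polymatroids and matroid intersections.

\paragraph{Other Related Work}
Both of our constants were known for \emph{single-parameter} bidders. In that setting, Hartline, Hoy and Taggart \cite{HHT14} prove the bound $e/(e-1)$ for matroids by revenue covering, and Garimidi, Heimbach and Roughgarden \cite{GHR25} prove the corresponding smoothness statement. D\"utting, Kesselheim and Tardos \cite{DKT15} show $(\frac12,1)$-smoothness, and D\"utting and Kesselheim \cite{DK15} characterize what smoothness can prove for single-parameter mechanisms. For multi-parameter bidders, Babaioff, Lucier, Nisan and Paes Leme \cite{BLNP14} use half-value deviations to analyze declared welfare maximizers in combinatorial auctions, and \cite{LS15} builds on their method.

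Our deviations are standard. Bidding according to a supporting additive valuation goes back to Christodoulou, Kov\'acs and Schapira \cite{CKS08}. The distribution in Section~\ref{sec:tight} is that of Syrgkanis and Tardos \cite{ST13}; see also de Keijzer et al.\ \cite{KMST13} for multi-unit auctions. Counting the winners above each level is the classical way to show that greedy is optimal on a matroid \cite{Gale68,Edmonds71}. The fact that the winners of several greedy runs jointly span their inputs is familiar from sparsification for minimum spanning trees \cite{EGIN97}. Our contribution is to apply this count to the fixed profile and all of the unilateral deviations at once.

\section{Preliminaries}

There are $n$ players and a finite ground set $\ground$, partitioned into $\ground_1,\ldots,\ground_n$. We say that player $i$ \emph{owns} the elements of $\ground_i$. A feasible outcome is an independent set $S$ of a given matroid on $\ground$, and it gives player $i$ the bundle $S\cap\ground_i$. For $z\in\R_+^{\ground}$ and $A\subseteq\ground$ we write $z(A)=\sum_{t\in A}z_t$, so that
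\begin{equation}\label{eq:levels}
z(A)=\int_0^\infty\bigl|\{t\in A: z_t\ge\theta\}\bigr|\,d\theta .
\end{equation}

Each valuation $v_i:2^{\ground_i}\to\R_+$ is \emph{fractionally subadditive}, or XOS: it is the pointwise maximum of a family of nonnegative additive functions. The welfare of $S$ is $\sum_i v_i(S\cap\ground_i)$, and $\opt(v)$ is the largest welfare of an independent set.

\paragraph{Span}
A set $X$ \emph{spans} an element $t$ if adding $t$ to $X$ does not increase its rank. It spans a set if it spans each element of that set. We use two basic properties, the same as in linear algebra (see \cite[Chapter 39]{Schrijver03}).
\begin{itemize}
\item[(S1)] If $X$ spans $Y$ and $Y$ spans $Z$, then $X$ spans $Z$.
\item[(S2)] If $X$ spans an independent set $I$, then $|I|\le|X|$.
\end{itemize}

\paragraph{Greedy Mechanism}
Player $i$ submits a vector $b^i=(b_t)_{t\in\ground_i}$ of nonnegative bids. We write $b$ for the whole profile and $b^{-i}$ for the bids of the other players. The mechanism scans $\ground$ in nonincreasing order of bids and accepts each element that keeps the accepted set independent. The final set $G(b)$ is the set of \emph{winners}. Player $i$ pays $P_i(b)=b(G(b)\cap\ground_i)$ and has utility $U_i(b)=v_i(G(b)\cap\ground_i)-P_i(b)$. The revenue is $\rev(b)=b(G(b))$.

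Ties may be broken by any measurable rule, which may depend on the bids. If the rule is randomized, apply the proofs below to each outcome of its coins and average.

\paragraph{Efficiency}
We bound the price of anarchy through the following property.

\begin{defn}[Smoothness \cite{ST13}]
The mechanism is \emph{$(\lambda,\mu)$-smooth} if for every valuation profile $v$ there are bids $c^1,\ldots,c^n$, possibly random, such that every bid profile $b$ satisfies
\[
\sum_i\E\bigl[U_i(c^i,b^{-i})\bigr]\ \ge\ \lambda\,\opt(v)-\mu\,\rev(b).
\]
\end{defn}

Suppose that the mechanism is $(\lambda,1)$-smooth and that $b$ is drawn from a Nash equilibrium, or more generally from a coarse correlated equilibrium. No player $i$ gains by switching to $c^i$, so the expected welfare is
\[
\sum_i\E[U_i(b)]+\E[\rev(b)]\ \ge\ \sum_i\E\bigl[U_i(c^i,b^{-i})\bigr]+\E[\rev(b)]\ \ge\ \lambda\,\opt(v).
\]
Thus the price of anarchy is at most $1/\lambda$. By \cite{ST13}, the same bound holds for Bayes--Nash equilibria when the valuations are independent.

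\section{Smoothness for Matroids via Span}

The only property of the greedy algorithm that we use is the following.

\begin{observation}\label{obs:span}
For every bid profile and every $\theta$, the winners with bid at least $\theta$ span all elements with bid at least $\theta$.
\end{observation}

\begin{proof}
A winner spans itself. A rejected element is spanned by the winners accepted before it, and their bids are at least its own.
\end{proof}

\begin{theorem}\label{thm:main}
For XOS valuations, the greedy mechanism is $(\frac12,1)$-smooth. Hence its price of anarchy is at most $2$.
\end{theorem}

A player who bids half of her value gains at least as much as she pays. The theorem therefore comes down to an inequality about payments.

\begin{lemma}\label{lem:payments}
For any two bid profiles $b,c$ and any independent set $O$,
\[
\rev(b)+\sum_i P_i(c^i,b^{-i})\ \ge\ c(O).
\]
\end{lemma}

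\begin{proof}
Let $S=G(b)$, and let $T=\bigcup_i\bigl(G(c^i,b^{-i})\cap\ground_i\bigr)$ be the set of elements that win when their owner deviates. The left side of the inequality is $b(S)+c(T)$. Fix $\theta>0$ and put
\[
X=\{t\in S: b_t\ge\theta\}\ \cup\ \{t\in T: c_t\ge\theta\}.
\]
By Observation~\ref{obs:span}, $X$ spans every $t$ with $b_t\ge\theta$.

Now consider the winners with bid at least $\theta$ at the profile $(c^i,b^{-i})$. Those owned by $i$ lie in $X$, and the others have $b_t\ge\theta$, so $X$ spans them all. By Observation~\ref{obs:span}, they in turn span every $t\in\ground_i$ with $c_t\ge\theta$. This holds for each $i$, so by (S1) the set $X$ spans every $t$ with $c_t\ge\theta$. Since $O$ is independent, (S2) gives
\[
|\{t\in O: c_t\ge\theta\}|\ \le\ |X|\ \le\ |\{t\in S: b_t\ge\theta\}|+|\{t\in T: c_t\ge\theta\}|.
\]
Integrating over $\theta$ with \eqref{eq:levels} yields $c(O)\le b(S)+c(T)$.
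\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O$ be an optimal outcome. For each $i$, let $w^i=(w_t)_{t\in\ground_i}$ be an additive function in the family defining $v_i$ that attains the maximum at $O\cap\ground_i$. Then
\begin{equation}\label{eq:support}
w(O)=\opt(v)\qquad\text{and}\qquad v_i(A)\ge w(A)\ \text{ for all }A\subseteq\ground_i.
\end{equation}
Take $c=w/2$, which depends only on $v$. If player $i$ receives the bundle $A$ at $(c^i,b^{-i})$, then she pays $w(A)/2$ and her value is at least $w(A)$. Hence $U_i(c^i,b^{-i})\ge P_i(c^i,b^{-i})$, and Lemma~\ref{lem:payments} gives
\[
\sum_i U_i(c^i,b^{-i})\ \ge\ c(O)-\rev(b)\ =\ \tfrac12\opt(v)-\rev(b).\qedhere
\]
\end{proof}

Since $\opt(v)\ge0$, this implies the $(\frac13,1)$-smoothness proved in \cite{LS15}, and with it every consequence of that statement.

\subsection{Randomized Deviations and the Tight Constant}\label{sec:tight}

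To improve the constant, we let the shading factor be random. At level $\theta$, we now test each element in the deviation where its own bid is exactly $\theta$.

\begin{theorem}\label{thm:tight}
For XOS valuations, the greedy mechanism is $(1-\frac1e,1)$-smooth. Hence its price of anarchy is at most $e/(e-1)$.
\end{theorem}

\begin{proof}
Let $\lambda=1-1/e$, and take $O$ and $w$ as in \eqref{eq:support}. Player $i$ deviates to $sw^i$, where $s$ is drawn from the probability density $1/(1-s)$ on $[0,\lambda]$. Fix $b$ and let $S=G(b)$. For $s\in[0,\lambda]$ and $\theta>0$, define
\[
T(s)=\bigcup_i\bigl(G(sw^i,b^{-i})\cap\ground_i\bigr),\qquad
Y_\theta=\{t:\ \lambda w_t\ge\theta\text{ and }t\in T(\theta/w_t)\}.
\]
By \eqref{eq:support}, a player who bids $sw^i$ and receives $A$ has utility at least $(1-s)\,w(A)$. The factor $1-s$ cancels the density, so
\begin{equation}\label{eq:utility}
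\sum_i\E\bigl[U_i(sw^i,b^{-i})\bigr]\ \ge\ \int_0^\lambda w(T(s))\,ds\ =\ \int_0^\infty|Y_\theta|\,d\theta .
\end{equation}
The equality comes from substituting $\theta=sw_t$ in the term of each element $t$ with $w_t>0$.

Fix $\theta>0$ and put $X=\{t\in S: b_t\ge\theta\}\cup Y_\theta$. We show that $X$ spans every $t$ with $\lambda w_t\ge\theta$, by induction in decreasing order of $w_t$. Let $i$ own $t$, and let $s=\theta/w_t$. At the profile $(sw^i,b^{-i})$ the bid on $t$ is $\theta$, so the winners with bid at least $\theta$ span $t$. Each such winner $u$ falls into one of three cases.
\begin{itemize}
\item If $u\notin\ground_i$, then $b_u\ge\theta$, and $X$ spans $u$ by Observation~\ref{obs:span} applied to $b$.
\item If $u\in\ground_i$ and $w_u>w_t$, then $X$ spans $u$ by induction.
\item If $u\in\ground_i$ and $w_u=w_t$, then $u\in T(s)=T(\theta/w_u)$, so $u\in Y_\theta\subseteq X$.
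\end{itemize}
By (S1), $X$ spans $t$, which completes the induction. Now (S2) gives
\[
|\{t\in O:\lambda w_t\ge\theta\}|\ \le\ |\{t\in S: b_t\ge\theta\}|+|Y_\theta|.
\]
Integrating over $\theta$ shows that the right side of \eqref{eq:utility} is at least $\lambda w(O)-b(S)=\lambda\,\opt(v)-\rev(b)$.
\end{proof}

\section{Applications}

Lucier and Syrgkanis noted that their general theorem gives weaker constants than direct analyses of particular auctions. Theorem~\ref{thm:tight} closes this gap in two standard cases.

\paragraph{Simultaneous Item Auctions}
Take one element for each pair of a player and an item, and call a set independent if it uses no item twice. On this partition matroid, the greedy mechanism runs a separate first-price auction for each item. Theorem~\ref{thm:tight} recovers the bound $e/(e-1)$ of \cite{ST13} for XOS bidders.

Christodoulou, Kov\'acs, Sgouritsa and Tang \cite{CKST16} proved that the worst-case price of anarchy of simultaneous first-price auctions is at least $e/(e-1)$, even for mixed Nash equilibria with complete information and submodular bidders. Monotone submodular valuations are XOS, so the constant in Theorem~\ref{thm:tight} cannot be improved.

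\paragraph{Multi-Unit Auctions}
To sell $k$ identical units, give each player $k$ elements and use the uniform matroid of rank $k$. The greedy mechanism is then the discriminatory auction. For bidders with decreasing marginal values, Theorem~\ref{thm:tight} recovers the bound $e/(e-1)$ of \cite{KMST13}.

\end{document}
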